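\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\pt{\mathfrak{t}}
\newcommand\aaa{\mathfrak{a}}
\newcommand\rk{\mathrm{rk}}
\newcommand\CL{\mathrm{Cl}}
\newcommand\Norm{\mathrm{N}}
\newcommand\ONE{\mathbf{1}}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title[A short proof of Milovic's bound for the $8$-rank]{A short proof of Milovic's lower bound for the $8$-rank of narrow class groups of $\QQ(\sqrt{dpq})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\in\{-4,-8,8\}$, and let $p$ and $q$ range over distinct primes congruent to $1$ modulo $4$. Milovic showed that, among the fields $\QQ(\sqrt{dpq})$ whose narrow class group has $4$-rank $2$, those with a class of order $8$ have lower density at least $1/4$ if $d<0$ and at least $1/8$ if $d=8$. We give a short proof based on genus theory, one application of the Cauchy--Schwarz inequality, and the prime number theorem for the progression $1\bmod 8$.
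\end{abstract}

\maketitle

\section{Introduction}
In \cite{Mil}, Milovic proved that classes of order $8$ occur with positive frequency in three thin families of quadratic fields, each parametrized by a product of two primes. The purpose of this paper is to prove his theorem by much simpler means.

Let $d\in\{-4,-8,8\}$, and let $p\equiv q\equiv 1\bmod 4$ be distinct primes. We write $\CL(dpq)$ for the narrow class group of the quadratic field of discriminant $dpq$. For a finite abelian group $G$, written multiplicatively, $G[n]$ is the subgroup killed by $n$, and $\rk_{2^k}G=\dim_{\FF_2}(G^{2^{k-1}}/G^{2^k})$. The $2$-rank of $\CL(dpq)$ is always $2$, by Gauss, and its $4$-rank is determined by Legendre symbols, by R\'edei \cite{Redei}.

The $8$-rank is more delicate. When only one prime factor of the discriminant varies, it is governed by a fixed number field, as Stevenhagen \cite{Ste} proved. When the number of prime factors is unrestricted, there are distribution theorems of Fouvry and Kl\"uners \cite{FK} and of Smith \cite{Smith}. For two varying primes, the result of \cite{Mil} is the following.

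\begin{theorem}[Milovic]\label{mainthm}
Let $d\in\{-4,-8,8\}$, and put $c_{-4}=c_{-8}=2$ and $c_8=1$. With $p$ and $q$ running over distinct primes congruent to $1$ modulo $4$,
$$
\liminf_{X\to\infty}\frac{\#\{pq\leq X:\ \rk_4\CL(dpq)=2,\ \rk_8\CL(dpq)\geq 1\}}{\#\{pq\leq X:\ \rk_4\CL(dpq)=2\}}\geq\frac{c_d}{8}.
$$
\end{theorem}

The original proof constructs an unramified cyclic quartic extension and uses class field theory to decide when it extends to a cyclic extension of degree $8$. The conditions that arise at $2$ and at infinity are rewritten using results of Stevenhagen and of Fouvry and Kl\"uners. The remaining residue symbol is treated by a Siegel--Walfisz theorem for Hecke characters when one prime is small, and otherwise by bilinear estimates that rest on H\"older's inequality, on reciprocity in quadratic fields, and on bounds of Heath-Brown. Two observations allow us to avoid all of these steps.

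First, the criterion in \cite{Mil} concerns the genus character attached to $d$. We use instead the genus character attached to the \emph{smaller prime} $p$. If it is trivial on $\CL(dpq)[4]$, then there is a class of order $8$. This triviality is ensured by a congruence condition modulo $p$ on an element of norm $q$ in $\ZZ[\zeta_8]$, with no further condition at $2$ or at infinity.

Second, the family has size of order $X\log\log X/\log X$, so the pairs with $p\leq(\log X)^6$ or $p>X^{1/13}$ can be discarded. In the remaining range $q$ is so much larger than $p$ that \emph{any} congruence condition modulo $p$ holds with the expected frequency on average. The proof of this uses only periodicity.

The individual tools are classical. Evaluating genus characters on square roots of ambiguous classes is the method of Waterhouse \cite{Wat} and Kaplan \cite{Kaplan}. Versions of Lemma~\ref{root}, and of our computation for the prime above $p$, are in Morton \cite{Morton} and Lu \cite[Sections 2.3 and 3]{Lu}. Our computation for the prime above $2$ follows the one-prime criteria recalled in \cite[Section 1]{LW}. Criteria and density statements for the two imaginary families also appear in work of Jung and Yue \cite{JY}, which we do not use. The ring $\ZZ[\zeta_8]$ was used for the $16$-rank by Koymans and Milovic \cite{KM}. Proposition~\ref{bilinear} is a crude large sieve inequality, proved in the manner of Heilbronn \cite{Heil}, and the subdivision into short boxes in Section~\ref{hyperbola} is a standard device that is also used in \cite{Mil}. Our contribution is to combine these tools through the two observations above. We do not recover the general double-oscillation estimate of \cite{Mil}, which is of independent interest, and we do not address the exact limits conjectured there.

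\section{An Algebraic Criterion for the $8$-rank}\label{Algebra}

\subsection{Preliminaries}
Put $d_0=d/4$ and $m=d_0pq$, so that the maximal order of $\QQ(\sqrt{dpq})$ is $\ZZ[\sqrt m]$. Write $\CL=\CL(dpq)$, and let $\pt$, $\pp$, and $\qq$ be the ramified primes, lying above $2$, $p$, and $q$. We use genus theory in the following form (see \cite[\S 12]{Zagier}).
\begin{itemize}
\item[(G1)] The classes of $\pt$, $\pp$, and $\qq$ generate $\CL[2]$.
\item[(G2)] There are characters $\chi_p,\chi_q:\CL\to\{\pm1\}$ that together induce an isomorphism $\CL/\CL^2\to\{\pm1\}^2$. They satisfy $\chi_p(\aaa)=\leg{\Norm\aaa}{p}$ for integral ideals $\aaa$ prime to $p$, and $\chi_p(\pp)=\leg{dq}{p}$. The same formulas hold with $p$ and $q$ interchanged.
\end{itemize}
Since $\rk_4\CL=\dim_{\FF_2}(\CL[2]\cap\CL^2)$, the $4$-rank is $2$ exactly when $\CL[2]\subset\CL^2$, that is, when $\chi_p$ and $\chi_q$ are trivial on $\pt$, $\pp$, and $\qq$. By (G2) and quadratic reciprocity, this gives R\'edei's criterion
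\begin{equation}\label{fourrank}
\rk_4\CL=2\quad\Longleftrightarrow\quad p\equiv q\equiv1\bmod 8\ \text{ and }\ \leg{q}{p}=1.
\end{equation}

The ideal $(\sqrt m)$ is $\pp\qq$ or $\pt\pp\qq$. Hence $\CL[2]$ is also generated by
$$
C_p=[\pp],\qquad C_2=[\pt],\qquad C_{-1}=[(\sqrt m)].
$$
The next lemma produces square roots of these three classes.

\begin{lemma}\label{root}
Let $b\in\{p,2,-1\}$. Suppose that $x^2-my^2=bn^2$ for integers $x,y,n$ with $\gcd(x,y)=1$. Then $p\nmid n$, and $C_b$ has a square root in $\CL$ on which $\chi_p$ takes the value $\leg{n}{p}$.
\end{lemma}
\begin{proof}
The element $\gamma=x+y\sqrt m$ is divisible by no rational prime. So it is divisible by no inert prime, by the square of no ramified prime, and by at most one of the two primes above a split prime. Since its norm is $bn^2$, it follows that $n$ is prime to $2pq$, and that $(\gamma)$ equals $\pp\aaa^2$, $\pt\aaa^2$, or $\aaa^2$ according as $b=p$, $2$, or $-1$, where $\aaa$ is an ideal of norm $|n|$.

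An element of positive norm generates an ideal that is trivial in $\CL$. We apply this to $\gamma$ if $b>0$, and to $\gamma\sqrt m$ if $b=-1$ (which forces $m>0$). In each case we obtain $[\aaa]^2=C_b^{-1}=C_b$. Finally, $\chi_p(\aaa)=\leg{|n|}{p}=\leg{n}{p}$.
\end{proof}

\subsection{The ring $\ZZ[\zeta_8]$}\label{ring}
Let $\zeta=e^{\pi i/4}$. The ring $R=\ZZ[\zeta]$ is a principal ideal domain \cite[Theorem 11.1]{Wash}, and we identify it with $\ZZ^4$ through the basis $1,\zeta,\zeta^2,\zeta^3$. For $z\in R$ and $j\in\{1,3,5,7\}$, let $z_j$ be the image of $z$ under $\zeta\mapsto\zeta^j$. The norm of $z$ is $\Norm z=z_1z_3z_5z_7=|z_1z_3|^2$. We have $z_1z_7\in\ZZ[\sqrt2]$ and $z_1z_5\in\ZZ[i]$. The automorphism $\zeta\mapsto\zeta^3$ changes the signs of $\sqrt2$ and $i$, and it sends these two products to $z_3z_5$ and $z_3z_7$.

A prime $\ell\equiv1\bmod8$ splits completely in $R$, so $\ell=\Norm z$ for some $z\in R$. Multiplying $z$ by the unit $\varepsilon=1+\sqrt2$ multiplies $|z_1/z_3|$ by $\varepsilon^2$. We may therefore assume that $\varepsilon^{-1}\leq|z_1/z_3|\leq\varepsilon$, and then $|z_j|\leq\varepsilon^{1/2}\ell^{1/4}$ for all $j$. The coefficient of $\zeta^k$ in $z$ is $\frac14\sum_jz_j\zeta^{-jk}$. Thus we can fix, once and for all, an element $z(\ell)\in R$ such that
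\begin{equation}\label{generator}
\Norm z(\ell)=\ell\quad\text{and}\quad z(\ell)\in[-2\ell^{1/4},\,2\ell^{1/4}]^4.
\end{equation}

Now let $p\equiv1\bmod8$ be prime, and put $w=z(p)$. We identify $R/(w)$ with $\FF_p$ and write $\leg{\cdot}{w}$ for the resulting Legendre symbol on $R$. By the Chinese Remainder Theorem, the map
\begin{equation}\label{crt}
R/pR\longrightarrow\FF_p^4,\qquad z\longmapsto(z_1,z_3,z_5,z_7)\bmod w,
\end{equation}
is a ring isomorphism.

\subsection{A congruence condition modulo $p$}
Let $\eta=1+\sqrt2$, $\sqrt2$, or $2+\sqrt2$ according as $d_0=-1$, $-2$, or $2$, so that $\eta\eta_3=d_0$. Define
$$
s=\leg{-2\sqrt2\,\eta_3w_3w_5}{w},\qquad s'=\leg{-2i(1-i)w_3w_7}{w}.
$$
Both numerators are prime to $w$, so $s,s'\in\{\pm1\}$. These signs depend only on $d$ and $p$. Let $E_p$ be the set of $z\in(R/pR)^\times$ such that
\begin{itemize}
\item[(a)] $d_0\Norm z$ is a fourth power modulo $p$;
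\item[(b)] $\leg{z_3z_5}{w}=s$;
\item[(c)] if $d=8$, also $\leg{z_3z_7}{w}=s'$.
\end{itemize}
To count $E_p$, use \eqref{crt} and choose $z_3$, $z_5$, $z_7$, $z_1$ in $\FF_p^\times$ in this order. Condition (b) allows half of the values of $z_5$. Condition (c), when present, allows half of the values of $z_7$. Condition (a) allows a quarter of the values of $z_1$. Hence
\begin{equation}\label{density}
\#E_p=\frac{c_d}{16}\cdot\#(R/pR)^\times.
\end{equation}

\begin{prop}\label{criterion}
Let $p\equiv q\equiv1\bmod8$ be distinct primes such that $z(q)\bmod p$ lies in $E_p$. Then $\rk_4\CL(dpq)=2$ and $\rk_8\CL(dpq)\geq1$.
\end{prop}
\begin{proof}
Since $d_0$ is a square modulo $p$, condition (a) gives $\leg{q}{p}=1$. By \eqref{fourrank}, we have $\rk_4\CL=2$ and $\CL[2]\subset\CL^2$. We will show that each of $C_p$, $C_2$, and $C_{-1}$ has a square root in $\ker\chi_p$. Put $z=z(q)$ and $\xi=wz$, so that $\Norm\xi=pq$.

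\smallskip
\emph{The class $C_p$.} As $C_p\in\CL^2$, the product of $\pp$ with the square of some integral ideal is generated by an element of positive norm. Taking norms gives a non-zero integer solution of
$$
x^2-my^2=pn^2.
$$
Since $\gcd(x,y)$ divides $n$, we may assume that $\gcd(x,y)=1$. We have $p\mid x$, and so $p\nmid y$. If an odd prime $\ell$ divides $y$, then $pn^2\equiv x^2\not\equiv0\bmod\ell$, whence $\leg{\ell}{p}=\leg{p}{\ell}=1$. As $-1$ and $2$ are squares modulo $p$, we conclude that $\leg{y}{p}=1$. Dividing the equation by $p$ gives
$$
n^2\equiv(-1)\cdot d_0q\cdot y^2\bmod p.
$$
All three factors on the right are non-zero fourth powers modulo $p$, the second by~(a). Thus $n$ or $-n$ is a square modulo $p$, and so $\leg{n}{p}=1$. Lemma~\ref{root} now gives the required square root.

\smallskip
\emph{The class $C_2$.} Define new integers $x$ and $n$ by
$$
\eta\xi_1\xi_7=x+n\sqrt2,\qquad\text{so that}\qquad\eta_3\xi_3\xi_5=x-n\sqrt2.
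$$
Multiplying these equations gives $x^2-m=2n^2$. Subtracting them and using $w\mid\xi_1$ gives $-2\sqrt2\,n\equiv\eta_3\xi_3\xi_5\bmod w$. Therefore $\leg{n}{p}=s\leg{z_3z_5}{w}=1$ by (b), and we apply Lemma~\ref{root} with $y=1$.

\smallskip
\emph{The class $C_{-1}$.} If $d<0$, this class is trivial and is its own square root. If $d=8$, define new integers $x$ and $n$ by
$$
(1+i)\xi_1\xi_5=x+ni,\qquad\text{so that}\qquad(1-i)\xi_3\xi_7=x-ni.
$$
In the same way, $x^2-m=-n^2$ and $-2in\equiv(1-i)\xi_3\xi_7\bmod w$. Therefore $\leg{n}{p}=s'\leg{z_3z_7}{w}=1$ by (c), and we again apply Lemma~\ref{root} with $y=1$.

\smallskip
These three classes generate $\CL[2]$, so every element of $\CL[2]$ has a square root in $\ker\chi_p$. Two square roots of the same class differ by an element of $\CL[2]$, and $\CL[2]\subset\CL^2\subset\ker\chi_p$. Hence $\chi_p$ is trivial on $\CL[4]$. By (G2), however, $\chi_p$ is non-trivial on the Sylow $2$-subgroup of $\CL$. That subgroup is therefore larger than $\CL[4]$, and so it contains a class of order $8$.
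\end{proof}

\section{Proof of the Main Theorem}\label{Strategy}
From now on, all primes are congruent to $1$ modulo $8$, the parameter $X$ is large, and implied constants are absolute. Let $\PP(X)$ be the set of pairs of such primes $(p,q)$ with $p<q$ and $pq\leq X$. We need only the classical estimates
\begin{equation}\label{primes}
\sum_{p\leq x}1\sim\frac{x}{4\log x},\qquad\sum_{p\leq x}\frac1p=\frac14\log\log x+O(1)
\end{equation}
as $x\to\infty$ (see \cite[Chapters 4 and 11]{MV}). By the first, each $p\leq X^{1/3}$ is the smaller member of $\gg X/(p\log X)$ pairs in $\PP(X)$. The second then gives
\begin{equation}\label{size}
\#\PP(X)\gg\frac{X\log\log X}{\log X}.
\end{equation}
Theorem~\ref{mainthm} will follow from an equidistribution statement in which the congruence conditions are arbitrary.

\begin{theorem}\label{equi}
Let $0\leq\delta\leq1$. For each prime $p\equiv1\bmod8$, let $A_p$ be a subset of $(R/pR)^\times$ with $\#A_p=\delta\cdot\#(R/pR)^\times$. Then
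$$
\#\{(p,q)\in\PP(X):\ z(q)\bmod p\in A_p\}=\delta\cdot\#\PP(X)+O\left(\frac{X\log\log\log X}{\log X}\right).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}, assuming Theorem~\ref{equi}]
By \eqref{size}, the error term in Theorem~\ref{equi} is $o(\#\PP(X))$. First let $A_p$ be the set of units whose norm is a square modulo $p$, for which $\delta=\frac12$ by \eqref{crt}. In view of \eqref{fourrank}, the denominator in Theorem~\ref{mainthm} is $(\frac12+o(1))\#\PP(X)$. Next let $A_p=E_p$. By \eqref{density} and Proposition~\ref{criterion}, the numerator is at least $(\frac{c_d}{16}+o(1))\#\PP(X)$. The ratio is thus at least $\frac{c_d}{8}+o(1)$.
\end{proof}

\subsection{Reduction to boxes}\label{hyperbola}
We turn to Theorem~\ref{equi}. Consider
$$
f_p=\ONE_{A_p}-\delta\cdot\ONE_{(R/pR)^\times}
$$
as a function on $R=\ZZ^4$. It is periodic modulo $p$, its sum over $R/pR$ is zero, and $|f_p|\leq1$. Since $z(q)$ is a unit modulo $p$ for $q\neq p$, Theorem~\ref{equi} is the assertion that
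\begin{equation}\label{goal}
\sum_{(p,q)\in\PP(X)}f_p(z(q))\ll\frac{X\log\log\log X}{\log X}.
\end{equation}
We deduce this from the following estimate, which is proved in Section~\ref{Bilinear}.

\begin{prop}\label{bilinear}
Let $P\geq1$ and $Q\geq P^{12}$. Let $I\subset[1,P]$ and $J\subset[1,Q]$ be sets of primes congruent to $1$ modulo $8$. Then
$$
\sum_{p\in I}\sum_{q\in J}f_p(z(q))\ll P^{1/2}Q.
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{equi}, assuming Proposition~\ref{bilinear}]
Put $Y=(\log X)^6$, $Z=X^{1/13}$, and $\Delta=1/\log X$. Every pair in $\PP(X)$ has $p\leq X^{1/2}$. So by \eqref{primes}, the number of pairs with $p\leq Y$ or $p>Z$ is
$$
\ll\frac{X}{\log X}\Bigg(\sum_{p\leq Y}\frac1p+\sum_{Z<p\leq X^{1/2}}\frac1p\Bigg)\ll\frac{X\log\log\log X}{\log X},
$$
and we may discard them.

Let $P$ run over those numbers $Z(1+\Delta)^{-k}$, $k=0,1,2,\ldots$, that exceed $Y$. There are $O((\log X)^2)$ of them. For each such $P$, set
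$$
I_P=\{p>Y:\ P/(1+\Delta)<p\leq P\},\qquad J_P=\{q:\ P<q\leq X/P\}.
$$
The sets $I_P$ partition the primes in $(Y,Z]$, and each box $I_P\times J_P$ is contained in $\PP(X)$. A pair in $\PP(X)$ with $Y<p\leq Z$ that lies in none of the boxes satisfies either $q\leq Z$ or $X/(1+\Delta)<pq\leq X$. A pair is determined by its product, so there are at most $Z^2+\Delta X+1\ll X/\log X$ such pairs, and we may discard these too.

Since $P\leq X^{1/13}$, Proposition~\ref{bilinear} applies to each box with $Q=X/P$. It bounds the sum over the box by $O(XP^{-1/2})=O(X(\log X)^{-3})$. The boxes therefore contribute $O(X/\log X)$ in total, which proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{bilinear}}\label{Bilinear}
Let $B=\ZZ^4\cap[-2Q^{1/4},2Q^{1/4}]^4$. This is a cube of $L^4$ lattice points, where $L\leq5Q^{1/4}$. By \eqref{generator}, the elements $z(q)$ with $q\in J$ are distinct points of $B$. The Cauchy--Schwarz inequality gives
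$$
\Bigg(\sum_{q\in J}\sum_{p\in I}f_p(z(q))\Bigg)^2\leq Q\sum_{z\in B}\Bigg(\sum_{p\in I}f_p(z)\Bigg)^2=Q\sum_{p,p'\in I}\ \sum_{z\in B}f_p(z)f_{p'}(z).
$$
If $p=p'$, the last sum over $z$ is at most $L^4$. Suppose that $p\neq p'$, and put $k=pp'\leq P^2$. By the Chinese Remainder Theorem, the sum of $f_pf_{p'}$ over any cube of $k^4$ lattice points equals
$$
\sum_{z\in R/pR}f_p(z)\cdot\sum_{z\in R/p'R}f_{p'}(z)=0.
$$
The set $B$ contains $\lfloor L/k\rfloor^4$ disjoint cubes of this size, and they leave at most $4kL^3$ of its points uncovered. The sum over $z\in B$ is thus at most $4P^2L^3$ in absolute value. Altogether, the square of the sum in Proposition~\ref{bilinear} is at most
$$
Q\left(PL^4+4P^4L^3\right)\ll PQ^2+P^4Q^{7/4}\ll PQ^2,
$$
because $P^3\leq Q^{1/4}$. This proves Proposition~\ref{bilinear}, and with it Theorems~\ref{equi} and~\ref{mainthm}.\qed

\end{document}
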